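# Zero-cycles on products of curves with wild reduction over p-adic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Somekawa $K$-group of two or more abelian varieties over a $p$-adic field is the direct sum of a finite group and a divisible group, provided that each variety acquires good ordinary or split toric reduction over a Galois extension of degree not divisible by $p^2$. This gives Colliot-Thélène's conjecture on the Albanese kernel for products of arbitrarily many curves with such wild reduction. In particular, it holds for every product of elliptic curves with no potentially supersingular factor.

## 1. Introduction

Let $k$ be a finite extension of $\mathbb Q_p$, and let $X$ be a smooth projective geometrically connected variety over $k$. Colliot-Thélène [CT1] and Raskind–Spiess [RS, Conjecture 3.5.4] predict that the kernel of the Albanese map
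$$A_0(X)\longrightarrow \mathrm{Alb}_X(k)$$
is the direct sum of a finite group and a divisible group. Here $A_0(X)$ is the Chow group of zero-cycles of degree zero. The part prime to $p$ is understood ([SS], [CT2]).

For a product of curves with rational points, the Albanese kernel is a direct sum of Somekawa $K$-groups $K(k;A_1,\dots,A_r)$ of Jacobians with $r\ge2$ [RS, Corollary 2.4.1]. This paper deals with the $p$-part of these groups when the $A_i$ become semistable only after wild ramification.

### 1.1.

Consider the following condition on an abelian variety $A$ over $k$.

$(*)$ *There are an extension $k_0/k$ of degree prime to $p$, and a cyclic extension of $k_0$ of degree $1$ or $p$ over which $A$ has good ordinary reduction or split toric reduction.*

It holds if $A$ has such reduction over a Galois extension of $k$ of degree not divisible by $p^2$.

**Theorem 1.1.1.** *Let $r\ge2$, and let each of $A_1,\dots,A_r$ be a product of abelian varieties satisfying $(*)$. Then $K(k;A_1,\dots,A_r)$ is the direct sum of a finite group and a divisible group.*

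The cyclic extensions may differ from factor to factor. Thus wild inertia may act on $A_1\times\dots\times A_r$ through an arbitrarily large group. No regular model of this product is assumed.

**Corollary 1.1.2.** *The Albanese kernel of $X$ is the direct sum of a finite group and a divisible group in each of the following cases.*

1. *$X$ is a product of smooth projective curves with rational points whose Jacobians are products of abelian varieties satisfying $(*)$.*
2. *$X$ is a product of smooth projective curves of genus at most $2p-3$ with rational points, and each Jacobian has potentially good ordinary or potentially toric reduction.*
3. *$X$ is a product of elliptic curves, none of which has potentially supersingular reduction. Here $p=2$ is allowed.*

### 1.2.

Raskind and Spiess [RS] proved the conclusion of Theorem 1.1.1 when the reduction is already split semi-ordinary over $k$, and we use their theorem. Gazaki–Leal [GL] and Gazaki–Hiranouchi [GH] obtained further results for products of elliptic curves. Gazaki and Rathore [GR] treated certain surfaces that are geometrically dominated by products of curves.

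A norm argument descends finiteness modulo $p$ along extensions of degree prime to $p$, but gives nothing along extensions of degree $p$. The new content of Theorem 1.1.1 is this descent, for any number of factors.

We do not settle the conjecture in general. The method does not apply to potentially non-ordinary factors, or to a simple factor on which wild inertia acts through a group of order at least $p^2$.

### 1.3.

We outline the proof. Each $A_i$ has a subgroup of *toric* points, which come from a torus or a formal torus. Local duality and the projection formula control the symbols that have a toric entry. Modulo these, a symbol over a field $L$ depends only on $L$ and on certain discrete classes of its entries.

The difficulty is that these classes may be defined over a small field but lift to points only over ramified extensions, of which there are infinitely many. We lift them over a two-dimensional henselian local ring on which $L$ and a radical extension both occur as closed points. We then show that the difference of these two points is, up to negligible terms, a norm from an extension with very small ramification break.

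### 1.4.

In §2 we make some reductions and study toric points. The lifting theorem is proved in §3, and the comparison of fields in §4. In §5 we prove Theorem 1.1.1 and Corollary 1.1.2.

## Notation

For an abelian group $M$, put $M/p=M/pM$. Finite extensions of $k$ are taken inside a fixed algebraic closure $\bar k$, whose residue field is $\bar{\mathbb F}$. For such an extension $L$, we write $\mathfrak o_L$ for its integer ring, $G_L$ for its absolute Galois group and $e(L/k)$ for its ramification index. The maximal unramified extension of $k$ is $k^{\rm ur}$. Norm maps are denoted by $N$.

## 2. Preliminaries

### 2.1. Somekawa K-groups

The group $K=K(k;A_1,\dots,A_r)$ of [So] is generated by multilinear symbols $\{a_1,\dots,a_r\}_L$, where $L/k$ is finite and $a_i\in A_i(L)$. There are two further relations.

**(PF)** For a $k$-embedding $L\to L'$, a point $a_i'\in A_i(L')$ and points $a_j\in A_j(L)$ for $j\ne i$,
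$$\{a_1,\dots,Na_i',\dots,a_r\}_L=\{a_1,\dots,a_i',\dots,a_r\}_{L'}.$$

**(WR)** For a smooth projective connected curve $C/k$, morphisms $s_i:C\to A_i$ and $g\in k(C)^\times$,
$$\sum_x \mathrm{ord}_x(g)\,\{s_1(x),\dots,s_r(x)\}_{k(x)}=0.$$

By (PF), if all the entries lie in $L$, then
$$\{a_1,\dots,a_r\}_{L'}=[L':L]\,\{a_1,\dots,a_r\}_L. \tag{2.1.1}$$
Hence the cokernel of the norm map $K(k';A_1,\dots,A_r)\to K$ is killed by $[k':k]$. By (WR), $K$ is a quotient of $\mathrm{CH}_0(A_1\times\dots\times A_r)$.

We use the following two results.

**Theorem 2.1.2** (Raskind–Spiess [RS, Theorem 4.5]). *If $r\ge2$ and each $A_i$ has good ordinary or split toric reduction over $k$, then $K$ is the direct sum of a finite group and a divisible group.*

**Theorem 2.1.3** (Saito–Sato [SS], combined with Gabber's alterations; see [CT2, §3]). *For a smooth projective variety $X/k$ and a prime $\ell\neq p$, the group $\mathrm{CH}_0(X)/\ell$ is finite.*

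### 2.2. Reductions

The group $K$ is additive in each $A_i$, so we may assume that each $A_i$ satisfies $(*)$.

Apply Theorem 2.1.2 over a finite extension of $k$. It gives a divisible subgroup $D\subset K$ such that $K/D$ has finite exponent. A divisible subgroup is a direct summand. In view of Theorem 2.1.3, it therefore suffices to prove that **$K/p$ is finite**.

For this purpose we may replace $k$ by an extension of degree prime to $p$. Suitable conjugates of the fields $k_0$ attached to the $A_i$ lie in the fixed field of a single Sylow pro-$p$ subgroup of $G_k$. So we assume the following until the end of §5.3.

* $[k:\mathbb Q_p]\ge r+3$.
* For each $i$ there is a cyclic extension $k_i/k$ of degree $1$ or $p$ over which $A_i$ has good ordinary reduction (*type G*) or split toric reduction (*type M*).

Put
$$k'=k_1\cdots k_r,\qquad n=[k':k],\qquad k_\infty=k'k^{\rm ur}.$$
Then $n$ is a power of $p$. For every finite $L/k$, the group $\mathrm{Gal}(Lk_\infty/L)$ embeds in $(\mathbb Z/p)^r\times\hat{\mathbb Z}$. Together with local class field theory, this gives
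$$\dim H^1(L,\mathbb Z/p)\ge r+4,\qquad \dim\ker\bigl(H^1(L,\mathbb Z/p)\to H^1(Lk_\infty,\mathbb Z/p)\bigr)\le r+1. \tag{2.2.1}$$

### 2.3. Toric points

Let $A=A_i$ and $g=\dim A$. We define an exact sequence
$$S(L)\longrightarrow A(L)\xrightarrow{\ \rho\ }B(L),$$
compatible with restrictions and norms, and a $G_k$-equivariant map $\mathrm{sp}$ on $A(\bar k)$.

*Type G.* Let $\bar A$ be the special fibre of the abelian scheme over $\mathfrak o_{k_i}$. The group $G_k$ acts on $\bar A(\bar{\mathbb F})$ through $\mathrm{Gal}(k_ik^{\rm ur}/k)$. Let $\mathrm{sp}:A(\bar k)\to\bar A(\bar{\mathbb F})$ be the reduction map, and let $S$ be its kernel. Put $B(L)=\bar A(\bar{\mathbb F})^{G_L}$ and $\rho=\mathrm{sp}$.

*Type M.* Rigid uniformization [BL] gives $A(\bar k)=T(\bar k)/\Lambda$, where the $k$-torus $T$ and the lattice $\Lambda$ split over $k_i$. Put $S=T$ and $B(L)=H^1(L,\Lambda)$, and let $\rho$ be the connecting map. The valuation identifies $\Lambda_{\mathbb Q}$ with $X_*(T)_{\mathbb Q}$ and induces $\mathrm{sp}:A(\bar k)\to\Lambda_{\mathbb Q}/\Lambda$.

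In both cases $\rho(a)\in B(L)$ depends only on $\mathrm{sp}(a)$. The group $B(L)$ is finite, with at most $2g$ generators. We call a point *toric* if it lies in the image of $S(L)$.

Let $Y=T_p(S)(-1)$. This is a free $\mathbb Z_p$-module of rank $g$ on which $G_{k_\infty}$ acts trivially. In type G this is where ordinarity is used.

The Kummer map identifies the $p$-adic completion of $S(L)$ with $H^1(L,Y(1))$. Indeed, it is injective, and its cokernel is the torsion-free module $T_pH^1(L,S)$. In type M this vanishes because $H^1(L,T)$ is finite. In type G the group $H^2(L,Y(1))\simeq Y_{G_L}$ is finite by Weil's theorem. So both sides have rank $g[L:\mathbb Q_p]$, by the Euler characteristic formula.

**Lemma 2.3.1.** *Let $L/k$ be finite.*

1. *Let $\theta_1,\theta_2\in H^1(L,\mathbb Z/p)$ be linearly independent over $Lk_\infty$, and let $L_1,L_2$ be the corresponding extensions of $L$. Then $S(L)/p$ is generated by norms from $L_1$ and $L_2$.*
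2. *The group $S(L)/(pS(L)+NS(Lk'))$ has dimension at most $ng$ over $\mathbb F_p$.*
3. *If $L'/L$ is linearly disjoint from $Lk_\infty$ and $n$ divides $[L':L]$, then $S(L)\subset pS(L')+NS(L'k')$.*

*Proof.* (1) Put $W=\mathrm{Hom}(Y,\mathbb Q_p/\mathbb Z_p)$ and $H=G_{Lk_\infty}$. By Tate duality, we must show that a class $c\in H^1(L,W)$ vanishes if it dies over both $L_1$ and $L_2$.

The restriction $c|_H$ is a homomorphism. It vanishes on two distinct subgroups of index $p$, so it is zero. Hence $c$ is inflated from $G_L/H$. Since $G_{L_1}\to G_L/H$ is surjective, inflation to $G_{L_1}$ is injective, and $c=0$.

(2) Let $Y'$ be the kernel of $\mathbb Z_p[\mathrm{Gal}(Lk'/L)]\otimes Y\to Y$. The cokernel of the corestriction $H^1(Lk',Y(1))\to H^1(L,Y(1))$ is killed by $n$, and it embeds in
$$H^2(L,Y'(1))\simeq Y'_{G_L}.$$
This module has at most $ng$ generators.

(3) By disjointness, $G_{L'}$ and $G_L$ have the same image in $\mathrm{Aut}(Y')$. So the corestriction $H^2(L',Y'(1))\to H^2(L,Y'(1))$ is bijective. Therefore restriction to $L'$ kills the $n$-torsion of $H^2(L,Y'(1))$, and the assertion follows from the embedding in (2). ∎

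We will work with the two quotients
$$K_1=K\big/\bigl(pK+NK(k';A_1,\dots,A_r)\bigr),\qquad K_2=K_1/\langle\text{symbols with a toric entry}\rangle .$$
By Theorem 2.1.2 over $k'$, it suffices to show that $K_1$ is finite.

## 3. A lifting theorem

### 3.1. Setting and results

Let $F/k$ be finite, let $\pi$ be a prime element of $F$, and let $e$ be a positive multiple of $p$. Let $R$ be the henselization of
$$\mathfrak o_F[t,w]\big/\bigl(t^e-\pi(1+w)\bigr)$$
at the maximal ideal $(\pi,t,w)$. This is a two-dimensional regular local ring with parameters $t,w$.

Suppose that $L/F$ is totally ramified of degree $e$, with a prime element $t_0$ such that $t_0^e/\pi$ is a principal unit. Then
$$t\mapsto t_0,\qquad w\mapsto t_0^e/\pi-1 \tag{3.1.1}$$
defines a surjection $R\to\mathfrak o_L$. For given $L$ and $t_0$, the condition can be arranged by multiplying $\pi$ by a root of unity of order prime to $p$.

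**Theorem 3.1.2.** *Let $A=A_i$ and $b\in B(F)$. There is an $F$-morphism $s:\mathrm{Spec}\,R[1/p]\to A_F$ such that, for every closed point $x$, the class $\rho(s(x))$ is the restriction of $b$ to $k(x)$.*

**Corollary 3.1.3.** *If $p$ divides $e(L/k)$, then $\rho:A_i(L)\to B_i(L)$ is surjective for every $i$.*

*Proof.* If $A_i$ has good reduction over $L$, this is Hensel's lemma. If $A_i$ is of type M and $k_i\subset L$, then $B_i(L)=0$.

In the remaining cases, let $F$ be the maximal unramified subextension of $L/k$. We claim that $B_i(F)\to B_i(L)$ is bijective. In type M both groups equal $H^1(\mathrm{Gal}(k_i/k),\Lambda)$. In type G the extension $Lk_i/L$ is ramified, so $G_F$ and $G_L$ have the same image in $\mathrm{Gal}(k_ik^{\rm ur}/k)$.

Now evaluate the morphism of Theorem 3.1.2 at the point (3.1.1). ∎

### 3.2. Formal tori

Let $\hat R$ be the completion of $R$. For a finite extension $F'/F$, let $\hat R_{F'}$ be the normalization of $\hat R\otimes_{\mathfrak o_F}\mathfrak o_{F'}$. It is a complete semilocal ring. The proof of the next lemma adapts the Frobenius descent in the Dwork–Neukirch approach to local class field theory.

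**Lemma 3.2.1.** *Let $F'/F$ be ramified and cyclic of degree $p$, with group $\Gamma$. Let $\mathcal T$ be a formal torus over $\mathfrak o_{F'}$ with a semilinear action of $\Gamma$. Then the map*
$$H^1(\Gamma,\mathcal T(\mathfrak o_{F'}))\longrightarrow H^1(\Gamma,\mathcal T(\hat R_{F'}))$$
*is zero.*

*Proof.* Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\varphi$. Put $\breve F'=F'\otimes_F\breve F$. Let $U$ and $V$ be the groups of principal units of $\breve F'$ and of $\hat R_{F'}\hat\otimes_{\mathfrak o_F}\mathfrak o_{\breve F}$, respectively.

The cocharacter module $Y$ of $\mathcal T$ is a $\mathbb Z_p$-lattice with commuting actions of $\Gamma$ and $\varphi$. Taking tensor products over $\mathbb Z_p$, we have
$$\mathcal T(\mathfrak o_{F'})=(Y\otimes U)^{\varphi},\qquad \mathcal T(\hat R_{F'})=(Y\otimes V)^\varphi .$$

Let $\varpi$ be a prime element of $F'$, and let $M=U\times\varpi^{\mathbb Z_p}$ be the $p$-adic completion of $\breve F'^\times$. The $\Gamma$-module $\breve F'^\times$ is cohomologically trivial, by Hilbert 90 and $\mathrm{Br}(\breve F)=0$. It differs from $M$ by uniquely $p$-divisible groups. Hence $M$ is cohomologically trivial, and so is $Y\otimes M$, since $Y$ is free [Se, Chapter IX].

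We have
$$(\varpi/t^{e/p})^p=\varpi^p/\bigl(\pi(1+w)\bigr),$$
which is a unit. So there is a root of unity $\zeta\in F$, of order prime to $p$, such that $\zeta\varpi/t^{e/p}$ is a principal unit of $\hat R_{F'}$. Extend the inclusion $U\to V$ to
$$j:M\longrightarrow V,\qquad j(\varpi)=\zeta\varpi/t^{e/p}.$$
The map $j$ commutes with $\Gamma$ and $\varphi$, because both fix $t$ and $\zeta$.

Write these modules additively, and let $c$ be a cocycle with values in $(Y\otimes U)^\varphi$. Then $c=\partial m$ for some $m\in Y\otimes M$. The element $(\varphi-1)m$ is $\Gamma$-invariant, so it equals $N_\Gamma m'$ for some $m'\in Y\otimes M$.

The map $\varphi-1$ is surjective on $Y\otimes V$, by Lang's theorem applied to the graded pieces of the radical filtration. Choose $v$ with $(\varphi-1)v=j(m')$. Then $j(m)-N_\Gamma v$ is fixed by $\varphi$, and its coboundary is $c$. ∎

### 3.3. Proof of Theorem 3.1.2

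Put $F'=Fk_i$ and $\Gamma=\mathrm{Gal}(F'/F)$. If $b$ lifts to $A(F)$, we take $s$ constant. So we may assume that $|\Gamma|=p$ and, in type G, that $F'/F$ is ramified.

We first construct $\hat s:\mathrm{Spec}\,\hat R[1/p]\to A_F$ with the following properties.

* (a) At all $\bar k$-points over $F$, the element $\mathrm{sp}(\hat s(x))$ has one and the same value $\beta$, and $\rho(\hat s(x))$ is the restriction of $b$.
* (b) For some finite Galois extension $F''/F$ containing $F'$, the map $\hat s$ extends to a morphism from $\mathrm{Spec}\,\hat R_{F''}$ to the Néron model $\mathcal N$ of $A_{F''}$.

Note that (a) forces $\beta$ to be $G_F$-invariant.

*Type G.* Lift $b$ to $P\in A(F')$. The cocycle $\sigma P-P$ takes values in the formal group, which is a formal torus. By Lemma 3.2.1 it is the coboundary of an $\hat R_{F'}$-point $v$ of the formal group. Then $P-v$ is $\Gamma$-invariant and reduces to $b$. It defines $\hat s$, with $F''=F'$.

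*Type M.* Represent $b$ by a cocycle $\lambda_\sigma\in\Lambda\subset T(F')$. We find $z\in T(\hat R_{F'}[1/p])$ with $\sigma z/z=\lambda_\sigma$.

If $F'/F$ is unramified, then $\hat R_{F'}[1/p]^\times=t^{\mathbb Z}\times\hat R_{F'}^\times$. By Lang's theorem and Hensel's lemma, $H^1(\Gamma,X_*(T)\otimes\hat R_{F'}^\times)=0$. The class of $\lambda$ in $H^1(\Gamma,X_*(T)\otimes t^{\mathbb Z})$ is a multiple of $e$, hence zero. So $z$ exists.

If $F'/F$ is ramified, then $X_*(T)\otimes\breve F'^\times$ is cohomologically trivial. Hence the valuation of $\lambda$ is a coboundary in $X_*(T)$. After changing $\lambda$ by a coboundary from $T(F')$, we may assume that it takes values in units. Since the residue field has multiplicative group of order prime to $p$, we may even assume that it takes values in principal units. Lemma 3.2.1 now gives $z$.

In either case, let $F''/F$ be finite Galois and contain $F'$ and all $e$-th roots of $\pi$. On each local factor of $\hat R_{F''}$ we can write $z=z_0z_1$, with $z_0\in T(F'')$ and $z_1$ a point of the formal torus. This formal torus is the formal group of $\mathcal N$, so $z$ defines a point of $\mathcal N(\hat R_{F''})$.

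Its value at a $\bar k$-point $x$ is the class of $z(x)$ modulo $\Lambda$. It is therefore Galois invariant, and descends to a morphism $\hat s$. Property (a) holds because the valuation of $z(x)$ is constant, once $F'\subset\bar k$ is fixed, and because $\sigma z/z=\lambda_\sigma$.

*Passage from $\hat R$ to $R$.* Put $\Delta=\mathrm{Gal}(F''/F)$. Since $\mathcal N$ is quasi-projective, the image of $\mathrm{Spec}\,\hat R_{F''}$ lies in a $\Delta$-stable affine open subset $\mathrm{Spec}\,\mathcal O$. The ring $\mathcal O^\Delta$ is of finite type over $\mathfrak o_F$, and its generic fibre is open in $A_F$.

The map $\hat s$ gives a homomorphism $\mathcal O^\Delta\to\hat R$. By Artin approximation [Ar], there is a homomorphism $\mathcal O^\Delta\to R$ congruent to it modulo the maximal ideal. Let $s$ be the resulting morphism to $A_F$.

The reduction of any $s(x)$ in $\mathcal N(\bar{\mathbb F})$ is $G_F$-conjugate to the reduction of a value of $\hat s$. Points with the same reduction have the same image under $\mathrm{sp}$. Hence $\mathrm{sp}(s(x))=\beta$, and $\rho(s(x))=\rho(\hat s(x))$ as required. ∎

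## 4. Comparison of totally ramified extensions

### 4.1. Statement

In $K_2$, a symbol $\{a_1,\dots,a_r\}_L$ depends only on $L$ and on the classes $\rho(a_i)$. Fix a finite extension $F/k$ and an element $b=(b_i)\in\prod_iB_i(F)$.

For a finite extension $E/F$ with $p\mid e(E/k)$, let $[b]_E\in K_2$ be the symbol of any lifts of the $b_i$ to $A_i(E)$. Such lifts exist by Corollary 3.1.3. By (2.1.1),
$$[b]_{E'}=[E':E]\,[b]_E\qquad(E\subset E'). \tag{4.1.1}$$

**Theorem 4.1.2.** *Let $L/F$ be totally ramified of degree $e$ divisible by $p$. Let $t_0$ and $\pi$ be prime elements of $L$ and $F$ such that $t_0^e/\pi$ is a principal unit. Then*
$$[b]_L=(e/p)\,[b]_{F(\pi^{1/p})}.$$

Let $R$ be as in §3.1, and let $s_i$ be the morphism attached to $b_i$ by Theorem 3.1.2. On zero-cycles of $\mathrm{Spec}\,R[1/p]$, define a homomorphism $\Psi$ to $K_2$ by
$$\Psi(x)=\{s_1(x),\dots,s_r(x)\}_{k(x)}=[b]_{k(x)}.$$
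Below, divisors are taken on $\mathrm{Spec}\,R[1/p]$, and degrees are taken over $F$. Put $U^\nu=1+t^\nu R_{(t)}$.

### 4.2. Two lemmas

**Lemma 4.2.1.**

1. *If $g\in U^1$, then $\deg\mathrm{div}(g)=0$.*
2. *If $t^\nu\in p^3R$ and $g\in U^\nu$, then $\Psi(\mathrm{div}(g))=0$.*

*Proof.* Write $g\in U^\nu$ as $f_1/f_2$, with $f_j\in R\setminus tR$ and $f_1\equiv f_2\bmod t^\nu$. The ring $R/f_j$ is finite flat over $\mathfrak o_F$, of rank $e\cdot\mathrm{length}\,R/(f_j,t)$. This proves (1).

For (2), descend the $s_i$ to an étale neighbourhood and compactify it. We obtain a normal projective flat curve $\mathcal C/\mathfrak o_F$ with a closed point whose henselian local ring is $R$. The $s_i$ extend to morphisms on the smooth projective generic fibre $C$.

The schemes $D_j=\mathrm{Spec}(R/f_j)$ are relative effective Cartier divisors on $\mathcal C$, and they coincide modulo $p^3$. So on the formal completion of $\mathcal C$, the line bundle $\mathcal O(D_1-D_2)$ has transition functions in $1+p^3\mathcal O$.

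The $p$-th power map is an isomorphism $1+p^2\mathcal O\to1+p^3\mathcal O$. By Grothendieck's existence theorem, $D_1-D_2$ is therefore divisible by $p$ in $\mathrm{Pic}(\mathcal C)$, and hence in $\mathrm{Pic}(C)$. Now (2) follows from (WR) and $pK_2=0$. ∎

**Lemma 4.2.2.** *We have $\Psi(\mathrm{div}(u))=0$ for every $u\in U^1$.*

*Proof.* Choose an integer $m>e$ prime to $p$. Put $\tau=\pi^{1/m}$, $E_0=F(\tau)$ and $E=E_0(\alpha)$, where $\alpha$ is a root of the Eisenstein polynomial
$$X^p+\tau X^{p-1}+\tau .$$
For $c$ in any $E_0$-algebra, we have
$$N_{E/E_0}(1-c\alpha)=1+\tau(c+c^p).$$

Let $H$ be the $t$-adic completion of $\mathrm{Frac}(R)$. In each factor of $H\otimes_FE_0$,
$$|u-1|\le|t|=|\pi|^{1/e}<|\tau| .$$
Hensel's lemma gives a solution of $c+c^p=(u-1)/\tau$. Thus $u$ is a norm from $H\otimes_FE$ to $H\otimes_FE_0$, and $u^m$ is a norm from $H\otimes_FE$ to $H$.

Fix $\nu$ as in Lemma 4.2.1(2). By density we can write
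$$u^m=N_{E/F}(h)\,g,\qquad h\in(\mathrm{Frac}(R)\otimes_FE)^\times,\quad g\in U^\nu .$$
By Lemma 4.2.1(2), $m\,\Psi(\mathrm{div}\,u)=\Psi(\mathrm{div}\,Nh)$.

The divisor of $Nh$ is the push-forward of the divisor of $h$ on $\mathrm{Spec}(R[1/p]\otimes_FE)$. Every residue field of the latter scheme contains $E$. Since $p\mid e(E/k)$, formula (4.1.1) gives
$$\Psi(\mathrm{div}\,Nh)=\frac{\deg\mathrm{div}(Nh)}{[E:F]}\;[b]_E ,$$
where the coefficient is an integer. As $Nh\in U^1$, this integer is zero by Lemma 4.2.1(1). Since $m$ is prime to $p$, the lemma follows. ∎

### 4.3. Proof of Theorem 4.1.2

Let $f$ generate the kernel of the map $R\to\mathfrak o_L$ in (3.1.1). Then $(f,t)$ is the maximal ideal of $R$. After multiplying $f$ by a unit, we may assume that $f\equiv w\bmod t$, so that $f/w\in U^1$.

The divisor of $f/w$ is $x-y$, where $k(x)=L$ and $k(y)=F(\pi^{1/e})$. Lemma 4.2.2 and (4.1.1) give
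$$[b]_L=[b]_{F(\pi^{1/e})}=(e/p)\,[b]_{F(\pi^{1/p})}.$$
∎

## 5. Proof of Theorem 1.1.1

### 5.1. Unramified towers

In this subsection and the next we use a familiar principle, due to Tate for $K_2$ and used for products of algebraic groups in [Ka] and [RS]. A symbol vanishes if one entry is a norm from an extension over which another entry becomes trivial.

**Proposition 5.1.1.** *Let $F/k$ be finite. The symbols over the unramified extensions of $F$ generate a finite subgroup of $K_1$.*

*Proof.* Let $F_m/F$ be the unramified extension of degree $m$, and put
$$Q_i(L)=A_i(L)\big/\bigl(pA_i(L)+NA_i(Lk')\bigr).$$
By (PF), a symbol over $L$ vanishes in $K_1$ if its $i$-th entry vanishes in $Q_i(L)$.

The orders of the $Q_i(L)$ are bounded, by Lemma 2.3.1(2) and the bound on the number of generators of $B_i(L)$. Hence $Q_{i,\infty}=\varinjlim_mQ_i(F_m)$ is finite.

Let $A_i^0(F_m)$ be the group of points of the identity component of the Néron model. By Lang's theorem and Hensel's lemma, the norm maps between these groups are surjective.

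We claim that every $c\in A_i^0(F_m)$ dies in $Q_{i,\infty}$. Enlarge $m$ so that $G_{F_m}$ acts trivially on $Q_{i,\infty}$, and write $c=Nc'$ with $c'\in A_i^0(F_{mp})$. Then $c=pc'=0$ in $Q_{i,\infty}$. By (PF), it follows that a symbol with two entries in identity components vanishes in $K_1$.

Choose $m_0$ such that the component groups of all the $A_i$ are constant over $F_{m_0}$, and put $d=\gcd(m,m_0)$. Then $A_i(F_m)=A_i(F_d)+A_i^0(F_m)$.

Expand a symbol over $F_m$ accordingly. In each surviving term, at most one entry is not defined over $F_d$. By (PF), that term is a symbol over $F_d$. There are finitely many $d$, and each $A_i(F_d)/p$ is finite. ∎

### 5.2. Symbols with a toric entry

Call $L$ *adapted* if, for each $i$ of type G, either $k_i\subset L$ or $Lk_i/L$ is ramified. For such an $L$, let $L_0\subset L$ be the compositum of the maximal unramified subextension of $L/k$ and of those $k_i$ that lie in $L$. It has the following properties.

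* $L/L_0$ is totally ramified.
* $L_0$ is unramified over a subfield of $k'$.
* $B_i(L_0)\to B_i(L)$ is bijective for every $i$.

The last property holds because $G_L$ and $G_{L_0}$ have the same image in $\mathrm{Gal}(k_ik^{\rm ur}/k)$ in type G, and in $\mathrm{Gal}(k_i/k)$ in type M.

**Lemma 5.2.1.** *Every symbol over $L$ equals a symbol over an adapted extension of $L$. Toric entries can be kept toric.*

*Proof.* Suppose that $i$ is of type G and that $Lk_i/L$ is unramified of degree $p$. Then $A_i$ has good reduction over $L$. So the norm from $Lk_i$ is surjective both on $A_i$ and on its formal group. By (PF) we may replace $L$ by $Lk_i$. This process stops after at most $r$ steps. ∎

**Lemma 5.2.2.** *A symbol with two toric entries vanishes in $K_1$.*

*Proof.* Let $u_1,u_2$ be the two toric entries, defined over $L$. Apply Lemma 2.3.1(1) repeatedly, which is possible by (2.2.1). Modulo $p$, this writes $u_1$ as a sum of norms from extensions $L'/L$ of degree $n$ that are linearly disjoint from $Lk_\infty$. Over each such $L'$, the entry $u_2$ is a norm from $L'k'$ modulo $p$, by Lemma 2.3.1(3). Now use (PF). ∎

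**Proposition 5.2.3.** *The kernel of $K_1\to K_2$ is finite.*

*Proof.* Let $\Sigma$ be the finite set of ramified cyclic extensions of $k$ of degree $p$. Consider a symbol over $L$ with a toric entry, say the first entry $u$.

We first reduce to the case where $L$ contains a member of $\Sigma$. If it contains none, the kernel of $H^1(k,\mathbb Z/p)\to H^1(L,\mathbb Z/p)$ has dimension at most one. By (2.2.1), two classes in $H^1(k,\mathbb Z/p)$ then remain independent over $Lk_\infty$. They are ramified, so they define fields $E_1,E_2\in\Sigma$. By Lemma 2.3.1(1) and (PF), our symbol is a sum of symbols with a toric entry over $LE_1$ and $LE_2$.

So we may assume that $L$ contains some $E\in\Sigma$. By Lemma 5.2.1 we may also assume that $L$ is adapted.

The map $B_i(L_0E)\to B_i(L)$ is surjective, and so is $A_i(L_0E)\to B_i(L_0E)$ by Corollary 3.1.3. Hence each of the other entries is the sum of a point $a_i'\in A_i(L_0E)$ and a toric point. By Lemma 5.2.2 and (PF), the symbol equals
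$$\{u,a_2',\dots,a_r'\}_L=\{Nu,a_2',\dots,a_r'\}_{L_0E}.$$
The field $L_0E$ is unramified over one of finitely many fields. Proposition 5.1.1 completes the proof. ∎

### 5.3. End of the proof

It remains to show that $K_2$ is finite. Fix a prime element $\pi_k$ of $k$. By Lemma 5.2.1, it is enough to consider a symbol $\xi=\{a_1,\dots,a_r\}_L$ with $L$ adapted. Its classes $b_i=\rho(a_i)$ come from $B_i(L_0)$. Put $e=[L:L_0]$.

**Case (i): $p\nmid e$.** The point $N_{L/L_0}a_i$ has class $eb_i$. In $K_2$ we therefore have
$$e^r\xi=\{Na_1,\dots,Na_r\}_L=e\,\{Na_1,\dots,Na_r\}_{L_0}.$$
So $\xi$ is a multiple of a symbol over $L_0$.

**Case (ii): $p\mid e$ and $L_0/k$ is ramified.** Then $p\mid e(L_0/k)$, since $k'/k$ is a $p$-extension. By (4.1.1), $\xi=e\,[b]_{L_0}=0$.

**Case (iii): $p\mid e$ and $L_0/k$ is unramified.** Apply Theorem 4.1.2 with $F=L_0$ and $\pi=\zeta\pi_k$, where $\zeta$ is a suitable root of unity of order prime to $p$. Since $\zeta$ is a $p$-th power in $L_0$, we find that $\xi$ is a multiple of a symbol over $L_0(\pi_k^{1/p})$.

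Thus $K_2$ is generated by symbols over the unramified extensions of $k(\pi_k^{1/p})$ and of the fields between $k$ and $k'$. It is finite by Proposition 5.1.1. Then $K_1$ is finite by Proposition 5.2.3, and Theorem 1.1.1 follows from §§2.2–2.3. ∎

### 5.4. Proof of Corollary 1.1.2

Assertion (1) follows from Theorem 1.1.1 and the decomposition of the Albanese kernel in [RS, Corollary 2.4.1]. Assertion (3) is a special case of (2), since $1\le 2p-3$.

For (2), we verify $(*)$ for an abelian variety $A$ of dimension $g\le2p-3$ with the stated potential reduction. A group of order $p^2$ has no faithful $\mathbb Q_p$-representation of dimension less than $2p-2$. Hence a finite subgroup of $\mathrm{GL}_g(\mathbb Q_p)$ has order not divisible by $p^2$.

Suppose that $A$ has potentially toric reduction. Then $A$ has split toric reduction over the splitting field of its uniformizing torus. The Galois group of this field embeds in $\mathrm{GL}_g(\mathbb Z)$, which gives $(*)$.

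Suppose that $A$ has potentially good ordinary reduction $\bar A$. Let $\tilde k/k^{\rm ur}$ be the minimal extension over which $A$ has good reduction. It is Galois over $k$, and $I=\mathrm{Gal}(\tilde k/k^{\rm ur})$ acts faithfully on $\bar A$ [ST, §2]. Since $\bar A$ is ordinary, its points of $p$-power order are Zariski dense. So $I$ embeds in $\mathrm{GL}_g(\mathbb Z_p)$.

Choose a finite quotient of $\mathrm{Gal}(\tilde k/k)$ into which $I$ injects, and let $k_0$ be the fixed field of a Sylow $p$-subgroup of this quotient. Then $\mathrm{Gal}(\tilde k/k_0)$ is a central extension of $\hat{\mathbb Z}$ by a group $P$ of order at most $p$. It is therefore isomorphic to $P\times\hat{\mathbb Z}$. The fixed field of the second factor is cyclic of degree at most $p$ over $k_0$, and $A$ has good ordinary reduction over it. This proves $(*)$. ∎
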